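\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def \Z {{\mathbb{Z}}}
\def \op {{\rm OP}}
\def \proof {\noindent{\bf Proof}\quad}
\def \qed {\hfill$\square$\par\vspace{0.3cm}}

\title{\bf On the Oberwolfach Problem for $2$-regular graphs\\ with few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Oberwolfach Problem is solved for every $2$-regular graph that has no cycle of length $3$ or $5$ and whose cycles have average length at least $21$. No condition is placed on the order of the graph. In particular, the problem is solved for every $2$-regular graph of girth at least $21$.
\end{abstract}

\section{Introduction}

The Oberwolfach Problem goes back to a seating question asked by Ringel in 1967. A {\em $2$-factor} of a graph is a spanning $2$-regular subgraph, and a {\em $2$-factorisation into $F$} is a partition of the edges into $2$-factors isomorphic to $F$. For a $2$-regular graph $F$ of order $n$, the problem $\op(F)$ is to find a $2$-factorisation into $F$ of $K_n$ when $n$ is odd, and of $K_n-I$ when $n$ is even. Here $I$ is a $1$-factor of $K_n$.

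Solutions are known when all cycles of $F$ have the same length \cite{AlsHag,ASSW,HofSch}, when all have even length \cite{BryDan,Hag}, and when there are two cycles \cite{Tra}. Computer searches \cite{Dez,Sal,Mes} have dealt with all orders up to $100$. In that range the only graphs without a solution are $C_3\cup C_3$, $C_4\cup C_5$, $C_3\cup C_3\cup C_5$ and $C_3\cup C_3\cup C_3\cup C_3$, each of which contains a $3$-cycle or a $5$-cycle. A recent survey is \cite{Survey}.

Bryant and Scharaschkin \cite{BrySch} settled the problem for an infinite set of orders by way of circulant graphs. Alspach, Bryant, Horsley, Maenhaut and Scharaschkin \cite{ABHMS} took this further. Their results cover all graphs of order $2p$ with $p\equiv 5\pmod 8$ prime, and all graphs of girth at least $6$ whose order lies in a certain infinite set of primes. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} proved that a solution exists whenever $n$ is sufficiently large (see also \cite{KeeSta}), but they give no value for the threshold. The closest explicit result is that of Traetta \cite{Tra2}, which builds on \cite{BDT,HilJoh}. It requires one cycle to contain more than three quarters of the vertices, and its length must also exceed a bound that is exponential in the number of odd cycles.

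We give a bound that is linear in the number of cycles and that needs neither a dominant cycle nor an arithmetic condition on $n$. If $F$ has $t$ cycles, none of length $3$ or $5$, then $\op(F)$ has a solution whenever $n\geq 21t$ (see Theorem \ref{main}). Thus the problem is solved at every order for all graphs of girth at least $21$ (see Corollary \ref{girth}). This falls short of a complete solution, since the theorem says nothing about graphs with cycles of length $3$ or $5$, or with average cycle length below $21$.

As in \cite{ABHMS,BrySch}, we first split the complete graph into isomorphic regular graphs and then factorise these. In place of circulants of small degree, which restrict the order, we use two dense graphs built on four sets of equal size. Section \ref{prelim} contains three short lemmas, and Section \ref{classes} constructs all but at most one of the required $2$-factors. In each dense graph, two of the four sets can be relabelled at will. This freedom is used in Section \ref{last} to give the remaining $2$-factor the right cycle lengths. The main results are deduced in Section \ref{results}.

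Several ingredients are classical. We use the zigzag path of Walecki \cite{Als} and a theorem of M.~Hall \cite{Hal}, which has been applied to $2$-factorisations before, for example in \cite{BDPT}. We also add a vertex by subdividing edges, as in \cite{HKR}, and exchange pairs of edges between $2$-factors, as in \cite{BFM}.

\section{Paths, differences and switches}\label{prelim}

The {\em difference} of an edge $xy$ with $x,y\in\Z_m$ is the integer $d$ such that $1\leq d\leq m/2$ and $x-y=\pm d$. The {\em length} of a path is its number of edges, and a path of length $0$ is {\em trivial}.

\begin{lemma}\label{runs}
Let $m\geq 6$, let $q\in\{0,1\}$, and let $e_1,\ldots,e_r$ be positive integers with sum $e$. Suppose that $q+e\leq m/2$, and that $e_r\geq 2$ if equality holds. Then there are vertex-disjoint paths $P_1,\ldots,P_r$ in $\Z_m$, of lengths $e_1,\ldots,e_r$, whose edges have the differences $q+1,\ldots,q+e$ once each, with $q+e$ occurring in $P_r$. If $q=1$, then these paths avoid $0$ and $1$. Any $P_i$ of length $4$ can be replaced by a $4$-cycle on four of its vertices that has the same differences.
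\end{lemma}

\proof
Define integers $v_0,\ldots,v_{m-1}$ by $v_{2i}=-i$ and $v_{2i-1}=i$. They are distinct modulo $m$, and $|v_a-v_b|=(a+b+1)/2$ when $a$ and $b$ have opposite parity. Put $s_0=q$ and $s_i=s_{i-1}+e_i$. Let $P_i$ be the subpath of $v_0v_1\cdots v_{m-1}$ whose indices run from $s_{i-1}$ to $s_i$ if $i$ is even, and from $m-1-s_i$ to $m-1-s_{i-1}$ if $i$ is odd. In both cases $P_i$ has the differences $s_{i-1}+1,\ldots,s_i$.

Paths whose subscripts have the same parity are disjoint because the $s_i$ are strictly increasing. Paths whose subscripts have opposite parity are disjoint because $s_{r-1}+s_r\leq m-2$. When $q=1$, no index below $2$ is used. Finally, the path $v_av_{a+1}\cdots v_{a+4}$ has the same differences as the cycle $(v_a,v_{a+1},v_{a+4},v_{a+3})$.
\qed

Hall's theorem \cite{Hal} states that if $p_1,\ldots,p_m\in\Z_m$ have sum zero, then there are orderings $\sigma_1,\ldots,\sigma_m$ and $\tau_1,\ldots,\tau_m$ of $\Z_m$ with $p_i=\sigma_i-\tau_i$ for all $i$. We need a version with no condition on the sum.

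\begin{lemma}\label{hall}
For any $p_1,\ldots,p_m\in\Z_m$ there exist $c_1,\ldots,c_m\in\Z_m$ such that $c_1-p_1,\ldots,c_m-p_m$ are distinct and $c_2,\ldots,c_m$ are distinct.
\end{lemma}

\proof
Apply Hall's theorem with $p_1$ replaced by $-(p_2+\cdots+p_m)$, and take $c_i=p_i+\tau_i$ for $1\leq i\leq m$.
\qed

\begin{lemma}\label{switch}
Let $x,x',y,y'$ be distinct vertices of a $2$-regular graph $G$ in which $xx'$ and $yy'$ are not edges. Suppose some cycle of $G$ can be directed so that it contains the arcs $(x,y)$ and $(x',y')$. Then replacing the edges $xy$ and $x'y'$ by $xx'$ and $yy'$ gives a graph isomorphic to $G$.
\end{lemma}

\proof
The change reverses the part of the cycle that runs from $y$ to $x'$.
\qed

\section{Two rotational families of 2-factors}\label{classes}

In this section and the next, $F$ is a $2$-regular graph of order $n$ with cycles of lengths $\ell_1\geq\cdots\geq\ell_t$, none equal to $3$ or $5$, and we assume that
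$$n\geq 101,\qquad n\geq 21t,\qquad \ell_1\geq 22.$$
Write $n=4m+h$ with $1\leq h\leq 4$, and put $q=\lfloor (h-1)/2\rfloor$. A solution to $\op(F)$ has $2m+q$ factors. We have $m\geq 25$ and $5t\leq 5n/21<n/4-1\leq m$. Considering $t\leq 4$ and $t\geq 5$ separately, we obtain
\begin{equation}\label{size}
m\geq 5t+1\qquad\mbox{and}\qquad m\geq 4t+6.
\end{equation}
Define $\eta$, $\rho$ and $\kappa$ by the following table.
$$
\begin{array}{|c|cccc|cccc|}
\hline
&\multicolumn{4}{c|}{m\mbox{ odd}}&\multicolumn{4}{c|}{m\mbox{ even}}\\
\hline
h&1&2&3&4&1&2&3&4\\
\hline
\eta&1&1&3&3&0&2&2&4\\
\rho&0&1&0&1&1&0&1&0\\
\kappa&0&1&0&1&2&0&2&0\\
\hline
\end{array}
$$
Thus $h=\eta+\rho$ and $\eta+2\kappa\leq 6$. Put $e=(m-\eta)/2$. Then $q+e=\lfloor m/2\rfloor$, except that $q+e=m/2-1$ when $m$ and $n$ are both even. By (\ref{size}),
\begin{equation}\label{esize}
e>2t\qquad\mbox{and}\qquad e\geq 2t+\kappa.
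\end{equation}

\subsection{A base factor}

Let $A$, $C$ and $D$ be copies of $\Z_m$, and let $B$ and $E$ be sets of sizes $m$ and $\eta$, all five sets being disjoint.

\begin{lemma}\label{base}
There is a $2$-regular graph $G$ on $A\cup B\cup C\cup D\cup E$, with cycles of lengths $\ell_1-\rho,\ell_2,\ldots,\ell_t$, that has the following properties.
\begin{itemize}
\item[{\rm (1)}] Each vertex of $B$ has one neighbour in $A$ and one in $C$. Each vertex of $E$ has one neighbour in $A$ and one in $D$. All other edges lie in $A$, lie in $D$, or join $C$ to $D$.
\item[{\rm (2)}] The edges in $A$ have the differences $q+1,\ldots,q+e$ once each, as do the edges in $D$.
\item[{\rm (3)}] Each element of $\Z_m$ equals $c-d$ for exactly one edge $cd$ with $c\in C$ and $d\in D$.
\item[{\rm (4)}] The first cycle contains at least three vertices of $B$. If $\rho=1$, then it contains the edge of difference $\lfloor m/2\rfloor$ in $A$ and the edge of this difference in $D$.
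\item[{\rm (5)}] If $q=1$, then the first cycle can be directed so that it contains directed paths $(b_0,0,\infty_0)$ and $(b_1,1,\infty_1)$, where $b_0,b_1\in B$, $\ 0,1\in A$ and $\infty_0,\infty_1\in E$.
\end{itemize}
\end{lemma}

\proof
Let $f$ be the number of $4$-cycles in $F$ and let $s=t-f$, so that $\ell_1,\ldots,\ell_s\geq 6$. We shall place $f_A=\lfloor f/2\rfloor$ of the $4$-cycles inside $A$ and $f_D=\lceil f/2\rceil$ of them inside $D$. Each of the other cycles will visit $A$ and $D$ alternately.

\vspace{0.2cm}
\noindent{\em Step 1: choosing the parameters.}
Put $u=m-e=(m+\eta)/2$. Let $L_1=\ell_1-\rho+\eta$, and let $L_i=\ell_i$ for $2\leq i\leq s$. The sum of the $L_i$ is $4m+2\eta-4f$. We claim that there are integers $u_1,\ldots,u_s$ with sum $u$ such that
$$2+\lfloor\eta/2\rfloor\leq u_1\leq\lfloor (L_1-2\kappa)/6\rfloor,\qquad 1\leq u_i\leq\lfloor L_i/6\rfloor\quad(2\leq i\leq s).$$
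The range for $u_1$ is nonempty by the table, since $\ell_1\geq 22$, and the other ranges are clearly nonempty. The lower bounds have sum at most $t+3\leq u$. By (\ref{size}), six times the sum of the upper bounds is at least
$$4m+2\eta-4f-2\kappa-5s\ \geq\ 3m+1+2\eta-2\kappa\ =\ 6u+1-(\eta+2\kappa)\ \geq\ 6u-5.$$
So the upper bounds have sum at least $u$, and the claim follows.

The numbers $g_i=L_i-6u_i$ are nonnegative, $g_1\geq 2\kappa$, and their sum is $2e-4f$. Write $g_i=\alpha_i+\delta_i$ with nonnegative integers such that
$$\sum_i\alpha_i=e-4f_A,\qquad \sum_i\delta_i=e-4f_D,\qquad \alpha_1,\delta_1\geq\kappa,\qquad \alpha_i\geq\min\{2,g_i\}\quad(i\geq 2).$$
This is possible because (\ref{esize}) gives $e-4f_A\geq 2s$ and $e-4f_D\geq\kappa$.

\vspace{0.2cm}
\noindent{\em Step 2: the shape of the cycles.}
For $i\leq s$, the $i$th cycle will be a cyclic sequence
$$A_1,\ J_1,\ D_1,\ J_1',\ A_2,\ J_2,\ D_2,\ J_2',\ \ldots,\ A_{u_i},\ J_{u_i},\ D_{u_i},\ J_{u_i}'.$$
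Here each $A_k$ is a path in $A$ and each $D_k$ is a path in $D$. The path $A_{u_i}$ has length $\alpha_i$, the path $D_1$ has length $\delta_i$, and the others are trivial. Each $J_k$ and $J_k'$ is a {\em connector}, which joins an end of a path in $A$ to an end of a path in $D$. A {\em short} connector is a single vertex of $E$. A {\em long} connector is an edge $bc$, where $b\in B$ is joined to the path in $A$ and $c\in C$ is joined to the path in $D$. In the first cycle, the first $\eta$ terms of the list $J_1,J_2,J_2',J_3$ are short. All other connectors are long.

The cycles then have the required lengths. There are $2u-\eta=m$ long connectors, and at least three of them lie in the first cycle. Assign the vertices of $B$ and $E$ to the connectors arbitrarily.

Call a path $D_k$ {\em plain} if it is trivial and both of its connectors are long. The number of plain paths is at least $u-s-\eta=e-s>s$, so some cycle $Q$ contains two of them. Moreover,
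\begin{equation}\label{plain}
\mbox{for each $i\leq s$, the $i$th cycle contains a plain path, or else $i\geq 2$ and $\alpha_i\geq 2$.}
\end{equation}
Indeed, if $u_i\geq 2$, then $D_{u_i}$ is plain; for $i=1$ this uses $u_1\geq 2+\lfloor\eta/2\rfloor$. If $u_i=1$ and $D_1$ is not plain, then $i\geq 2$ and $g_i>\alpha_i\geq\min\{2,g_i\}$, which forces $\alpha_i\geq 2$.

\vspace{0.2cm}
\noindent{\em Step 3: the vertices in $D$ and $C$.}
Use Lemma \ref{runs} to place in $D$ the $f_D$ cycles of length $4$ and paths whose lengths are the nonzero $\delta_i$, with $\delta_1$ last if it is nonzero. The lemma applies because $q+e=m/2$ only when $\kappa=2$. Regard the unused vertices of $D$ as trivial paths. There are then $m-e=u$ paths in $D$, and we use them as the paths $D_k$.

Number the long connectors $1,\ldots,m$ so that connectors $1$ and $2$ are joined to a plain path $w$ of $Q$. Let $\beta_k$ be the vertex of $B$ in connector $k$, and let $p_k$ be the vertex of $D$ to which this connector is joined. Thus $p_1=p_2=w$. Take the vertex of $C$ in connector $k$ to be the element $c_k$ given by Lemma \ref{hall}. This gives (3). If the $c_k$ are distinct, then this step is complete.

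Otherwise $c_1=c_k$ for exactly one $k>1$, and exactly one vertex $c$ of $C$ is unused. We have $k\neq 2$ because $c_1-w\neq c_2-w$. Let $Q'$ be the cycle containing connector $k$. Make the replacements
$$(\beta_1,c_1,w,c_2,\beta_2)\ \longrightarrow\ (\beta_1,c,\beta_2),\qquad (\beta_k,c_k,p_k)\ \longrightarrow\ (\beta_k,c_2,w,c_1,p_k).$$
Every vertex of $C$ is now used exactly once, and the edges between $C$ and $D$ are unchanged. Two vertices have moved from $Q$ to $Q'$, so nothing more is needed if $Q=Q'$.

Suppose that $Q\neq Q'$ and that $Q'$ was given a plain path in Step 2. This path now lies in a segment of $Q'$ that has its ends in $B$ and has $r$ interior vertices, all in $C\cup D$, where $r\in\{3,5\}$. The cycle $Q$ has a segment of this kind with one interior vertex, namely $(\beta_1,c,\beta_2)$. It also has one with three interior vertices, around its second plain path. Interchange the interior of the segment in $Q'$ with the interior of size $r-2$ in $Q$. This restores both lengths and preserves (1) and (3).

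If $Q\neq Q'$ and $Q'$ was given no plain path, then by (\ref{plain}) it is not the first cycle and its parameter $\alpha_i$ is at least $2$. Decrease this parameter by $2$ and increase the corresponding parameter of $Q$ by $2$. Again both lengths are restored, and the sum of the $\alpha_i$ is unchanged.

\vspace{0.2cm}
\noindent{\em Step 4: the vertices in $A$.}
Use Lemma \ref{runs} to place in $A$ the $f_A$ cycles of length $4$ and paths whose lengths are the nonzero $\alpha_i$, with $\alpha_1$ last if it is nonzero. As before, the unused vertices supply exactly the trivial paths that are needed. Properties (1)--(4) now hold.

If $q=1$, then $\eta\geq 2$ and $u_1\geq 3$. So in the first cycle, each of $A_1$ and $A_2$ is trivial, is preceded by a long connector and is followed by a short one. Lemma \ref{runs} leaves $0$ and $1$ unused, and taking $A_1=0$ and $A_2=1$ gives (5).
\qed

\subsection{Developing the base factor}

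For $j=0,1,\ldots,m-1$, let $G_j$ be obtained from $G$ by adding $j$ to every vertex of $A\cup C\cup D$ and fixing every vertex of $B\cup E$. By (1) and (3), these graphs contain exactly once every edge between $A$ and $B$, between $B$ and $C$, between $C$ and $D$, and between $E$ and $A\cup D$. By (2), they contain exactly once every edge in $A$ or in $D$ whose difference lies in $\{q+1,\ldots,q+e\}$, except that when $q+e=m/2$ the edges of difference $m/2$ occur twice.

If $\rho=0$, put $H=E$. If $\rho=1$, put $H=E\cup\{\omega\}$, where $\omega$ is a new vertex, and modify the graphs $G_j$ as follows. Let $\mu=\lfloor m/2\rfloor$. For $0\leq j<\mu$, subdivide with $\omega$ the edge of difference $\mu$ of $G_j$ that lies in $A$. For $\mu\leq j<2\mu$, subdivide with $\omega$ the edge of difference $\mu$ of $G_j$ that lies in $D$. In each of $A$ and $D$, the subdivided edges form a matching with $\mu$ edges. There are two possibilities.
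\begin{itemize}
\item If $m$ is even, then $\omega$ has been joined once to each vertex of $A\cup D$, and one of the two occurrences of each edge of difference $m/2$ has been removed.
\item If $m$ is odd, which we call the {\em special case}, then the two matchings miss one vertex $a^*\in A$ and one vertex $d^*\in D$. Using (4), choose a vertex $b^*\in B$ of the first cycle, different from $b_0$ and $b_1$ if $q=1$. Let $c^*$ be its neighbour in $C$ in the graph $G_{m-1}$, and subdivide the edge $b^*c^*$ of $G_{m-1}$ with $\omega$.
\end{itemize}
From now on, $G_j$ denotes the modified graph. By (4), $G_0,\ldots,G_{m-1}$ are in all cases edge-disjoint copies of $F$ on $A\cup B\cup C\cup D\cup H$.

Let $K_n$ have vertex set $W\cup X\cup Y\cup Z\cup H$, where $W$, $X$, $Y$ and $Z$ are disjoint copies of $\Z_m$, called {\em rows}. We place two copies of the family $\{G_j\}$ in $K_n$, using bijections $\varphi_1$ and $\varphi_2$ that fix each vertex of $H$ and map the other sets as shown.
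$$
\begin{array}{|c|cccc|}
\hline
&A&B&C&D\\
\hline
\varphi_1&W&X&Y&Z\\
\varphi_2&X&Z&W&Y\\
\hline
\end{array}
$$
On $A$ and on $D$, both maps preserve the labels from $\Z_m$. On $B$ and on $C$ they are arbitrary, except that in the special case we require
\begin{equation}\label{marked}
\varphi_1(b^*)=\varphi_2(a^*),\quad \varphi_1(c^*)=\varphi_2(d^*),\quad \varphi_2(b^*)=\varphi_1(d^*),\quad \varphi_2(c^*)=\varphi_1(a^*).
\end{equation}
The four vertices in (\ref{marked}), one in each row, are called {\em marked}. Outside the special case no vertex is marked.

When $q=1$, let $\Phi_0$ be the $2$-factor of $K_n$ that consists of the cycle $(0,1,\ldots,m-1)$ in each row, together with a cycle on $H$ that contains the edge $\infty_0\infty_1$.

\begin{lemma}\label{twofamilies}
For every such choice of $\varphi_1$ and $\varphi_2$, the $2m$ graphs $\varphi_i(G_j)$ are edge-disjoint copies of $F$. The remaining edges of $K_n$ are the edges of $\Phi_0$, if $q=1$, together with the edges of a $1$-factor, if $n$ is even.
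\end{lemma}

\proof
First consider the graphs before subdivision. The first family covers the edges between the pairs of rows $WX$, $XY$ and $YZ$, and the second covers the pairs $XZ$, $ZW$ and $WY$. These are all six pairs. The first family covers the differences $q+1,\ldots,q+e$ in $W$ and $Z$ and joins these rows to $E$, and the second does the same for $X$ and $Y$. What remains is the set of edges in $H$, the edges at $\omega$ if $\rho=1$, the edges of difference $1$ in the rows if $q=1$, and the edges of difference $m/2$ in the rows if $m$ and $n$ are both even.

If $\rho=1$, then the subdivisions join $\omega$ exactly once to each vertex of each row; in the special case this is ensured by (\ref{marked}). When $m$ is even, they remove just the repeated edges. In the special case, where $n$ is even, they release a perfect matching of $W\cup X\cup Y\cup Z$. Finally, the complete graph on $H$ consists of a cycle through all its vertices if $h\geq 3$, together with a perfect matching if $h$ is even.
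\qed

\section{The remaining 2-factor}\label{last}

If $q=0$, then Lemma \ref{twofamilies} already solves $\op(F)$. So let $q=1$. We shall turn $\Phi_0$ into a copy of $F$ by trading edges with the other factors. For edges $xx'$ and $yy'$ of $\Phi_0$, the {\em switch} $[x,x';y,y']$ deletes these two edges and adds $xy$ and $x'y'$. We call $xx'$ its {\em first edge} and $yy'$ its {\em second edge}.

\begin{lemma}\label{layout}
A copy of $F$ can be obtained from $\Phi_0$ by a set of switches, no two of which delete the same edge, that is divided into two types as follows.
\begin{itemize}
\item Type $1$ consists of at most $t$ switches, called cuts, with first edge in $X$ and second edge in $Y$, and one switch, called a link, with first edge in $X$ and second edge in $W$.
\item Type $2$ consists of at most $t$ cuts with first edge in $Z$ and second edge in $W$, at most one link with first edge in $Z$ and second edge in $X$, and one link with first edge $\infty_0\infty_1$ and second edge in $X$.
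\end{itemize}
Within each type, the first edges are pairwise disjoint and the second edges of the cuts are pairwise disjoint. No deleted edge contains a marked vertex. Each link has the form $[x,x';j,j+1]$, with $(x,x')=(\infty_0,\infty_1)$ for the last one.
\end{lemma}

\proof
We first distribute the cycle lengths between two lists, each with sum $2m$. Write $\ell_1-h=x_1+y_1$, where $x_1$ goes in the first list and $y_1$ in the second. We allow one further length $\ell_i$ to be split in the same way as $x_2+y_2$. Every other length goes wholly in one list. We claim that this can be done with
$$x_1\geq 6,\qquad y_1\geq 4,\qquad x_2\geq 4,\qquad y_2\geq 6.$$
Let $S_1=0$ and $S_i=\ell_2+\cdots+\ell_i$. If $S_t\leq 2m-6$, then put $\ell_2,\ldots,\ell_t$ in the first list and take $x_1=2m-S_t$ and $y_1=2m$.

Otherwise, consider the nine integers $T$ with $2m-14\leq T\leq 2m-6$. Either one of them equals some $S_i$, or all nine lie strictly between $S_{i-1}$ and $S_i$ for some $i$. In the former case, choose that $T$, and put $\ell_2,\ldots,\ell_i$ in the first list and the later lengths in the second. In the latter case, at most three of the nine integers have $T-S_{i-1}<4$, and at most five have $S_i-T<6$. Choose $T$ with neither property. Put $\ell_2,\ldots,\ell_{i-1}$ and $x_2=T-S_{i-1}$ in the first list, and put $y_2=S_i-T$ and the later lengths in the second. In both cases take $x_1=2m-T$. Then $6\leq x_1\leq 14$ and $y_1\geq 22-4-14=4$, which proves the claim.

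Let the first list be $z_1,\ldots,z_r$. We have $r\leq t$ and $z_k\geq 4$ for all $k$. Since $2t+2\leq m\leq 2m-2t$, there are integers $\lambda_k$ with sum $m$ such that $2\leq\lambda_k\leq z_k-2$ for all $k$, and such that $\lambda_k\geq 4$ for the entry $x_1$. Divide the cycle on $X$ into consecutive paths $X_1,\ldots,X_r$, where $X_k$ has $\lambda_k$ vertices. Divide the cycle on $Y$ into consecutive paths $Y_1,\ldots,Y_r$, where $Y_k$ has $z_k-\lambda_k$ vertices. For each $k$, with subscripts modulo $r$, perform the cut $[x,x';y,y']$ in which $x$ and $y$ are the last vertices of $X_k$ and $Y_k$, and $x'$ and $y'$ are the first vertices of $X_{k+1}$ and $Y_{k+1}$. This gives cycles of lengths $z_1,\ldots,z_r$ on $X\cup Y$. Treat the second list in the same way on $Z$ and $W$. If $y_2$ is present, give its cycle a path with at least four vertices in $Z$.

A switch on edges from two different cycles merges those cycles, whichever way the ends are paired. Use one link to merge the cycles corresponding to $x_1$ and $y_1$. Its first edge is an edge of the path in $X$ that contains neither end of that path, and its second edge is any edge of the path in $W$. Use another link to merge the result with the cycle on $H$, deleting $\infty_0\infty_1$ and a different edge of the same path in $X$. If $x_2$ and $y_2$ are present, merge their cycles by a link whose first edge is an edge of the path in $Z$ containing neither end of that path, and whose second edge is any edge of the path in $X$.

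The resulting graph is a copy of $F$. The disjointness conditions hold because every path used has at least two vertices, and because of the choice of the first edges of the links. In each row at most $t+3$ edges are deleted, and these cover fewer than $m$ vertices. We may therefore rotate the pattern in each row so that the deleted edges avoid the marked vertex, if there is one.
\qed

\begin{lemma}\label{absorb}
Let a set of switches be given as in Lemma \ref{layout}. The maps $\varphi_1$ and $\varphi_2$ can be chosen so that each switch $[x,x';y,y']$ is assigned one of the factors $\varphi_i(G_j)$, different switches are assigned different factors, and some cycle of the assigned factor can be directed so that it contains the arcs $(x,y)$ and $(x',y')$.
\end{lemma}

\proof
Fix $i\in\{1,2\}$. We define $\varphi_i$ on $B\cup C$, and assign factors $\varphi_i(G_j)$ to the switches of type $i$. Statements about $b^*$ and $c^*$ apply only in the special case.

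Assign $\varphi_i(G_j)$ to the link $[x,x';j,j+1]$. Note that the second edge of this link lies in $\varphi_i(A)$. If the first edge lies in a row, then that row is $\varphi_i(B)$, and we set $\varphi_i(b_0)=x$ and $\varphi_i(b_1)=x'$. Property (5) of Lemma \ref{base} gives the required arcs, after reversing the direction of the cycle in the case of the link at $\infty_0\infty_1$. There are at most two links of type $i$, and they receive different factors because their second edges are different.

Next, direct each cycle of $G$. Call two vertices of $B$ {\em alike} if they lie in the same cycle and their neighbours in $C$ either both follow them or both precede them. This divides $B$ into at most $2t$ classes. Hence $B\setminus\{b_0,b_1,b^*\}$ contains at least $(m-3-2t)/2\geq t$ disjoint pairs of alike vertices. Allot a different pair $\{b,b'\}$ to each cut of type $i$. The neighbours $c$ and $c'$ of $b$ and $b'$ in $C$ are distinct, since a common neighbour would follow one of $b,b'$ and precede the other. In $G_j$, the corresponding neighbours are $c+j$ and $c'+j$.

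Consider the cuts of type $i$ in turn. For the $k$th cut, choose $j$ so that $\varphi_i(G_j)$ has not yet been assigned, and so that $c+j$ and $c'+j$ differ from $c^*$ and from the $2(k-1)$ vertices of $C$ used for earlier cuts. The number of excluded values of $j$ is at most
$$(k+1)+2(2k-1)=5k-1<m,$$
so a choice exists. If the cut is $[x,x';y,y']$, then assign $\varphi_i(G_j)$ to it and set
$$\varphi_i(b)=x,\qquad\varphi_i(b')=x',\qquad\varphi_i(c+j)=y,\qquad\varphi_i(c'+j)=y'.$$
The required arcs are present because $b$ and $b'$ are alike. None of the edges used for a cut or a link was subdivided by $\omega$.

We have prescribed $\varphi_i$ at distinct vertices of $B\cup C$. By Lemma \ref{layout}, the prescribed images are distinct and unmarked. So these prescriptions, together with (\ref{marked}), extend to bijections on $B$ and on $C$.
\qed

\section{2-factorisations and the Oberwolfach Problem}\label{results}

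We can now assemble the factorisation.

\begin{theorem}\label{main}
Let $F$ be a $2$-regular graph of order $n$ with $t$ cycles, none of which has length $3$ or $5$. If $n\geq 21t$, then $\op(F)$ has a solution.
\end{theorem}

\proof
For $n\leq 100$, every $2$-regular graph without $3$-cycles and $5$-cycles has a solution by \cite{Dez,Sal,Mes}. If no cycle of $F$ is longer than $21$, then every cycle has length $21$, and a solution exists by \cite{ASSW,HofSch}. We may therefore assume that the hypotheses of Section \ref{classes} hold.

If $q=0$, then Lemma \ref{twofamilies} gives a solution. If $q=1$, then take the switches from Lemma \ref{layout} and the maps from Lemma \ref{absorb}. By Lemma \ref{twofamilies}, the graphs $\varphi_i(G_j)$ and $\Phi_0$ form a $2$-factorisation of $K_n$ or of $K_n-I$. For each switch $[x,x';y,y']$, move the edges $xy$ and $x'y'$ from its assigned factor to $\Phi_0$, and move $xx'$ and $yy'$ from $\Phi_0$ to that factor. Each factor $\varphi_i(G_j)$ is altered at most once, so by Lemma \ref{switch} it remains a copy of $F$. By Lemma \ref{layout}, $\Phi_0$ becomes a copy of $F$. This is the required $2$-factorisation.
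\qed

\begin{corollary}\label{girth}
If $F$ is a $2$-regular graph of girth at least $21$, then $\op(F)$ has a solution.
\end{corollary}

\proof
Such a graph has no cycle of length $3$ or $5$, and it satisfies $n\geq 21t$.
\qed

\begin{corollary}
If $F$ is a $2$-regular graph with at most four cycles, none of length $3$ or $5$, then $\op(F)$ has a solution.
\end{corollary}

\proof
Orders up to $100$ are covered by \cite{Dez,Sal,Mes}, and Theorem \ref{main} applies to all larger orders.
\qed

\end{document}
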